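\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,graphicx}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\lori}{\mathbin{\rotatebox[origin=c]{-90}{$\geqslant$}}}
\newcommand{\exi}{\mathord{\exists\hspace{-.4em}\exists}}
\newcommand{\To}{\Rightarrow}
\newcommand{\nto}{\Rrightarrow}
\newcommand{\inqbq}{\textsf{InqBQ}}
\newcommand{\weak}{\ensuremath{\mathsf{InqQML}^{-}_{\Box}}}
\newcommand{\IMC}{\textnormal{\textsf{IMC}}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\lb}{\mathsf{t}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
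\newcommand{\R}{\mathsf{R}}
\newcommand{\Nb}{\mathsf{N}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\den}[1]{[\![#1]\!]}
\newcommand{\rl}[3]{\dfrac{#2}{#3}\,{\scriptstyle #1}}

\title{Labelled Sequents for Inquisitive First-Order Modal Logic\\
Beyond Finite Coherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ciardelli and Conti recently gave a strongly complete labelled sequent
calculus for an inquisitive first-order modal logic that lacks the
inquisitive existential quantifier. We give a cut-free calculus for the
language extended with this quantifier, a neighborhood modality, and rigid and
non-rigid function symbols. No effective calculus is complete for the whole
language. We prove strong completeness for a fragment that properly contains
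their logic together with the classical antecedent and restricted existential
fragments of inquisitive first-order logic. We also prove a dichotomy. A
finitely coherent, identity-free formula of the fragment can serve as the
antecedent of a premiss with an inquisitive existential consequent if it has
only countably many alternatives in countable models. Otherwise, one such
premiss destroys compactness and recursive axiomatizability.
\end{abstract}

\section{Introduction}

In inquisitive logic \cite{book}, statements and questions are evaluated by a
single relation of \emph{support} between formulas and sets of possible
worlds, called \emph{states}. The first-order system \inqbq\ has two operators
that form questions. Using inquisitive disjunction $\lori$ and the
abbreviation ${?}\phi$ for $\phi\lori\neg\phi$, one can write $\forall x{?}Px$,
which asks for the extension of $P$. Using the inquisitive existential
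quantifier, one can write $\exi xPx$, which asks for one instance of $P$.

Ciardelli and Kontinen \cite{CK} have shown that \inqbq\ is neither
entailment-compact nor recursively axiomatizable. Completeness theorems must
therefore concern fragments, and two large ones are known. Grilletti
\cite{Gri} axiomatized the \emph{clant} fragment, in which every implication
has a classical antecedent. Ciardelli and Grilletti \cite{CG} axiomatized
entailments whose conclusion lies in the \emph{rex} fragment, in which $\exi$
occurs only inside antecedents. Rex formulas are \emph{finitely coherent}: if
such a formula fails at a state, it fails at a substate of bounded finite
size. Litak and Sano \cite{LS} developed labelled sequent calculi for states
of bounded size.

On the modal side, Ciardelli \cite{sup} analyzed global supervenience in a
logic \weak, which adds a modality $\Box$ to the $\exi$-free part of \inqbq.
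Ciardelli and Conti \cite{CC} extended the calculus of Litak and Sano to
\weak\ and proved strong completeness for relational signatures, with or
without identity. They asked whether function symbols and neighborhood
modalities can be treated as well. Their labels denote finite states, and this
prevents the addition of $\exi$. For example, let both worlds and individuals
be the natural numbers, let all worlds be accessible from each other, and let
$P$ hold of $d$ at $w$ iff $d\ge w$. Every finite set of successors supports
$\exi xPx$, and yet $\Box\exi xPx$ is false.

In this paper we give a finitary cut-free calculus whose labels may denote
infinite states. Its language has $\exi$, $\Box$, the neighborhood modality
$\nto$ of \cite{nbh}, identity, and both rigid and non-rigid function symbols.
We prove that it is strongly complete for a class of entailments that we call
\emph{tame} (Theorem~\ref{thm:main}). This class includes the entailments of
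\weak, the clant entailments, and the \inqbq\ entailments with a rex
conclusion. It includes all $\exi$-free entailments of the extended language,
which answers the two questions just mentioned. It also covers formulas
outside all these fragments, such as
\[\Box(\forall x{?}Px\to\exi yQy),\]
which says that, across the accessible worlds, the extension of $P$ determines
an instance of $Q$.

The difficulty lies in premisses of the form $\chi\to\psi$ where $\psi$ is not
finitely coherent. Such a premiss speaks about all substates that support
$\chi$, whereas a countermodel built from syntax has names for only countably
many states. We attach a rank to $\chi$ and show that, when the rank is
finite, every state supporting $\chi$ is included in one that has a name and
still supports $\chi$.

We then show that the restriction to finite rank cannot be relaxed
(Theorem~\ref{thm:dich}). Let $\chi$ be, for instance, any identity-free
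formula of \weak\ or of the rex fragment. Then $\chi$ has finite rank iff it
has only countably many maximal supporting states in each countable model. If
it does not, then adding the single premiss $\chi\to\exi zPz$ to the tame
entailments makes them non-compact and lets them encode true arithmetic. Thus
our calculus can handle this antecedent whenever any effective calculus can.

Several of our tools come from earlier work. Labels for arbitrary states were
used for propositional inquisitive logics by Chen and Ma \cite{CM} and by
M\"uller \cite{Mu23,Mu24}, and the overall plan of the completeness proof
follows \cite{LS,CC}. The rank is modelled on the local ranks used to define
types in stability theory \cite{Sh}. The negative half of the dichotomy rests
on an argument of Malliaris and Shelah \cite{MS}. The dichotomy is similar in
spirit to Galliani's classification of dependency atoms in team semantics
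\cite{Ga}.

Section~\ref{sec:back} fixes the logic. Section~\ref{sec:calc} presents the
calculus and proves completeness, Section~\ref{sec:limit} proves the
dichotomy, and Section~\ref{sec:future} lists some remaining questions.

\section{Background}\label{sec:back}

We recall the definitions that we need; see \cite{book,sup,nbh} for
discussion.

\paragraph{Syntax.}
Fix a computable signature containing identity, infinitely many predicates of
each arity, and possibly function symbols, each of which is declared
\emph{rigid} or \emph{non-rigid}. A term is rigid if all its function symbols
are. We use $\tau$ for terms and $\alpha$ for atomic formulas, including
identities. Formulas are given by
\[\phi::=\bot\mid\alpha\mid\phi\land\phi\mid\phi\lori\phi\mid\phi\to\phi\mid
\forall x\phi\mid\exi x\phi\mid\Box\phi\mid\phi\nto\phi .\]
We put $\neg\phi=\phi\to\bot$ and identify formulas that differ only in bound
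variables. A formula is \emph{modal} if its main operator is $\Box$ or $\nto$.
The modality $\boxplus$ of \cite{CR} is definable by
$\boxplus\phi=(\neg\bot\nto\phi)$. Omitting the modalities gives \inqbq.
Omitting $\exi$, $\nto$ and function symbols gives \weak.

\paragraph{Semantics.}
A model is a tuple $M=\langle W,D,R,N,I\rangle$. Here $W$ and $D$ are
non-empty sets of worlds and individuals, $R\subseteq W^2$, and each $N(w)$ is
a set of subsets of $W$. Each $I_w$ is a first-order structure on $D$ in which
$=$ is interpreted by a congruence, and rigid symbols have the same
interpretation at all worlds. For a state $s\subseteq W$ and an assignment
$g$, support is defined as follows, with $M$ left implicit:
\begin{itemize}
\item $s\models_g\bot$ iff $s=\emptyset$;
\item $s\models_g\alpha$ iff $\alpha$ is true in $I_w$ under $g$ for all
$w\in s$;
\item $s\models_g\phi\land\psi$ iff $s\models_g\phi$ and $s\models_g\psi$;
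\item $s\models_g\phi\lori\psi$ iff $s\models_g\phi$ or $s\models_g\psi$;
\item $s\models_g\phi\to\psi$ iff every $t\subseteq s$ with $t\models_g\phi$
has $t\models_g\psi$;
\item $s\models_g\forall x\phi$ iff $s\models_{g[x\mapsto d]}\phi$ for all
$d\in D$;
\item $s\models_g\exi x\phi$ iff $s\models_{g[x\mapsto d]}\phi$ for some
$d\in D$;
\item $s\models_g\Box\phi$ iff $R[w]\models_g\phi$ for all $w\in s$, where
$R[w]=\{v\mid wRv\}$;
\item $s\models_g\phi\nto\psi$ iff for all $w\in s$, every $t\in N(w)$ with
$t\models_g\phi$ has $t\models_g\psi$.
\end{itemize}
We write $\Phi\models\psi$ if, in every model and under every assignment, each
state supporting all of $\Phi$ supports $\psi$. Routine inductions show that
support passes to substates (\emph{persistency}), that $\emptyset$ supports
every formula, and that substituting a rigid term for $x$ has the same effect
as assigning its value to $x$.

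\paragraph{Coherence.}
For $n\ge1$, a formula is \emph{$n$-coherent} if, in every model and under
every assignment, a state supports it whenever all substates of size at most
$n$ do. It is \emph{finitely coherent} if it is $n$-coherent for some $n$. The
next fact is the usual coherence estimate \cite{CG,sup}.

\begin{proposition}\label{prop:coh}
If every occurrence of $\exi$ in $\phi$ is inside the antecedent of some $\to$
or in the scope of a modality, then $\phi$ is finitely coherent. If the same
also holds for $\lori$, then $\phi$ is $1$-coherent.
\end{proposition}
\begin{proof}
Atomic formulas, $\bot$ and modal formulas are $1$-coherent. If $\psi$ is
$m$-coherent and $\theta$ is $n$-coherent, then $\psi\land\theta$ is
$\max(m,n)$-coherent and $\psi\lori\theta$ is $(m+n)$-coherent. Moreover
$\forall x\theta$ and $\rho\to\theta$ are $n$-coherent, for arbitrary $\rho$.
\end{proof}

An \emph{alternative} for $\chi$, relative to $M$ and $g$, is a maximal state
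supporting $\chi$. If $\chi$ is finitely coherent, its supporting states are
closed under unions of chains, so each of them is included in an alternative.

\section{Labelled sequent calculus and completeness proof}\label{sec:calc}

The calculus \IMC\ uses countably many \emph{indices} $\w,\vv,\uu,\dots$,
which stand for worlds, and countably many \emph{state variables}
$\X,\Y,\dots$. \emph{Labels} are given by
\[\s::=\X\;\big|\;\R[\w]\;\big|\;\{\w_1,\dots,\w_k\}\;\big|\;\s\cap\s\;\big|\;
-\s\;\big|\;\{\w\mid\s:\phi\}\qquad(k\ge0).\]
Labels of the third form are called \emph{finite}. In the last form, $\w$ is
bound. There are two kinds of \emph{expressions}:
\begin{itemize}
\item \emph{atomic} ones: $\w\in\X$, $\;\vv\in\R[\w]$, $\;\w\approx\vv$,
$\;\w\Nb\X$, and $\alpha^{\w}$;
\item \emph{compound} ones: $\s:\phi$, and $\w\in\s$ for labels $\s$ of the
last four forms.
\end{itemize}
A \emph{sequent} $\Gamma\To\Delta$ is a pair of finite sets of expressions.

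The rules are in Figure~\ref{fig:rules}, where only the active expressions are
displayed. The conclusion of a rule is any sequent that contains the
expressions below the line on the indicated sides. Each premiss consists of
\emph{the whole conclusion} together with the expressions displayed for that
premiss. Superscripts on rule names list the eigenvariables. These must not be
free in the conclusion, and in $(\mathsf{Den})$ the variable $z$ must not
occur in $\tau$. A \emph{subexpression} of $\phi$ is the result of
substituting rigid terms for free variables in a subformula of $\phi$.

\begin{figure}[t]
\small
\begin{gather*}
\rl{(\mathsf{id})}{}{A\To A}\qquad
\rl{(\bot\To)}{\To\w\in\s}{\s:\bot\To}\qquad
\rl{(\To\bot)^{\w}}{\w\in\s\To}{\To\s:\bot}\\[1ex]
\rl{(\mathsf{at}\To)}{\To\w\in\s\qquad\alpha^{\w}\To}{\s:\alpha\To}\qquad
\rl{(\To\mathsf{at})^{\w}}{\w\in\s\To\alpha^{\w}}{\To\s:\alpha}\\[1ex]
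\rl{(\land\To)}{\s:\phi,\ \s:\psi\To}{\s:\phi\land\psi\To}\qquad
\rl{(\To\land)}{\To\s:\phi\qquad\To\s:\psi}{\To\s:\phi\land\psi}\\[1ex]
\rl{(\lori\To)}{\s:\phi\To\qquad\s:\psi\To}{\s:\phi\lori\psi\To}\qquad
\rl{(\To\lori)}{\To\s:\phi,\ \s:\psi}{\To\s:\phi\lori\psi}\\[1ex]
\rl{(\to\To)}{\To\s\cap\lb:\phi\qquad\s\cap\lb:\psi\To}{\s:\phi\to\psi\To}\qquad
\rl{(\To\to)^{\X}}{\s\cap\X:\phi\To\s\cap\X:\psi}{\To\s:\phi\to\psi}\\[1ex]
\rl{(\forall\To)}{\s:\phi[d/x]\To}{\s:\forall x\phi\To}\quad
\rl{(\To\forall)^{z}}{\To\s:\phi[z/x]}{\To\s:\forall x\phi}\quad
\rl{(\exi\To)^{z}}{\s:\phi[z/x]\To}{\s:\exi x\phi\To}\quad
\rl{(\To\exi)}{\To\s:\phi[d/x]}{\To\s:\exi x\phi}\\[1ex]
\rl{(\Box\To)}{\To\w\in\s\qquad\R[\w]:\phi\To}{\s:\Box\phi\To}\qquad
\rl{(\To\Box)^{\w}}{\w\in\s\To\R[\w]:\phi}{\To\s:\Box\phi}\\[1ex]
\rl{(\nto\,\To)}{\To\w\in\s\qquad\To\X:\phi\qquad\X:\psi\To}
   {\s:\phi\nto\psi,\ \w\Nb\X\To}\qquad
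\rl{(\To\,\nto)^{\w,\X}}{\w\in\s,\ \w\Nb\X,\ \X:\phi\To\X:\psi}
   {\To\s:\phi\nto\psi}\\[1ex]
\rl{(\mathsf{fin}\To)}{\w\approx\vv_1\To\quad\cdots\quad\w\approx\vv_k\To}
   {\w\in\{\vv_1,\dots,\vv_k\}\To}\qquad
\rl{(\To\mathsf{fin})}{\To\w\approx\vv_1,\dots,\w\approx\vv_k}
   {\To\w\in\{\vv_1,\dots,\vv_k\}}\\[1ex]
\rl{(\cap\To)}{\w\in\s,\ \w\in\lb\To}{\w\in\s\cap\lb\To}\quad
\rl{(\To\cap)}{\To\w\in\s\quad\To\w\in\lb}{\To\w\in\s\cap\lb}\quad
\rl{(-\To)}{\To\w\in\s}{\w\in-\s\To}\quad
\rl{(\To-)}{\w\in\s\To}{\To\w\in-\s}\\[1ex]
\rl{(\mathsf{com}\To)}{\s[\w/\vv]:\phi\To}{\w\in\{\vv\mid\s:\phi\}\To}\qquad
\rl{(\To\mathsf{com})}{\To\s[\w/\vv]:\phi}{\To\w\in\{\vv\mid\s:\phi\}}\\[1ex]
\rl{(\mathsf{Ref}_\approx)}{\w\approx\w\To}{\To}\qquad
\rl{(\mathsf{Repl}_\approx)}{A[\vv/\uu]\To}{\w\approx\vv,\ A[\w/\uu]\To}\\[1ex]
\rl{(\mathsf{Ref}_=)}{(\tau=\tau)^{\w}\To}{\To}\qquad
\rl{(\mathsf{Repl}_=)}{\alpha[\tau'/x]^{\w}\To}
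   {(\tau=\tau')^{\w},\ \alpha[\tau/x]^{\w}\To}\qquad
\rl{(\mathsf{Den})^{z}}{(\tau=z)^{\w}\To}{\To}
\end{gather*}
\caption{The calculus \IMC. Here $A$ is an atomic expression and $d$ is a
rigid term. In $({\to}{\To})$, every formula occurring in $\lb$ must be a
subexpression of $\phi$.}
\label{fig:rules}
\end{figure}

\begin{definition}[Derivability]
We write $\vdash\Gamma\To\Delta$ if the sequent is the root of a finite tree
built by the rules. A \emph{g-sequent} is a pair of possibly infinite sets of
expressions. It is derivable if some sequent contained in it is.
\end{definition}

The reflexivity and replacement rules are the standard ones \cite{NvP}. The
side condition on $({\to}{\To})$ gives the following, by inspection of the
rules.

\begin{proposition}[Analyticity]
Every non-atomic formula in a derivation, including those inside labels, is a
subexpression of a formula occurring in its root.
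\end{proposition}

\subsection{Interpretation and validity for sequents}

A \emph{mapping} $f$ into a model sends indices to worlds and state variables
to states.

\begin{definition}[Satisfaction and validity]
Given $M,f,g$, each label $\s$ denotes a state $\den{\s}_f$. We let $\X$
denote $f(\X)$, let $\R[\w]$ denote $R[f(\w)]$, and let a finite label denote
its image under $f$. The operations $\cap$ and $-$ are intersection and
complement in $W$, and
\[\den{\{\vv\mid\s:\phi\}}_f=\{v\in W\mid\den{\s}_{f[\vv\mapsto v]}\models_g\phi\}.\]
The expressions $\s:\phi$, $\;\w\in\s$, $\;\w\approx\vv$ and $\w\Nb\X$ are
\emph{satisfied} when, respectively, $\den{\s}_f\models_g\phi$,
$\;f(\w)\in\den{\s}_f$, $\;f(\w)=f(\vv)$ and $f(\X)\in N(f(\w))$. The
expression $\alpha^{\w}$ is satisfied when $\{f(\w)\}\models_g\alpha$. A
triple $M,f,g$ \emph{refutes} a g-sequent $\Gamma\To\Delta$ if it satisfies
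all of $\Gamma$ and nothing in $\Delta$. A g-sequent is \emph{valid} if no
triple refutes it.
\end{definition}

We abbreviate $\{\s:\phi\mid\phi\in\Phi\}$ by $\s:\Phi$.

\begin{proposition}\label{prop:conn}
Suppose that $\s$ is a state variable, or that $\psi$ is $n$-coherent and $\s$
is a finite label with $n$ distinct indices. Then $\Phi\models\psi$ iff
$\s:\Phi\To\s:\psi$ is valid.
\end{proposition}
\begin{proof}
A state variable can denote any state. A label with $n$ distinct indices can
denote any non-empty state of size at most $n$. If $\psi$ is $n$-coherent,
then by persistency every counterexample to $\Phi\models\psi$ has a substate
of this kind that is again a counterexample.
\end{proof}

\subsection{Illustration}

Let $p$ be a $0$-ary predicate. We derive the sequent
\[\X:\Box(p\to\exi xQx)\To\X:\Box\exi x(p\to Qx),\]
omitting expressions that are no longer needed. Put
$\mathsf c=\{\vv\mid\{\vv\}:p\}$. The rules for $\mathsf{com}$, $\mathsf{at}$,
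$\mathsf{fin}$ and $\approx$ derive
\[\text{(i)}\quad\uu\in\mathsf c\To p^{\uu}\qquad\qquad
\text{(ii)}\quad p^{\uu}\To\uu\in\mathsf c .\]
Working upwards, $({\To}\Box)$ and $(\Box{\To})$ reduce the goal to
$\mathsf r:p\to\exi xQx\To\mathsf r:\exi x(p\to Qx)$, where
$\mathsf r=\R[\w]$. Apply $({\to}{\To})$ with $\lb=\mathsf c$. The left
premiss has $\mathsf r\cap\mathsf c:p$ on the right, and follows from (i). The
right premiss is reduced by $(\exi{\To})$, $({\To}\exi)$ and $({\To}{\to})$ to
\[\mathsf r\cap\mathsf c:Qz,\quad\mathsf r\cap\Y:p\;\To\;\mathsf r\cap\Y:Qz .\]
Now $({\To}\mathsf{at})$ introduces $\uu\in\mathsf r\cap\Y$. One use of
$(\mathsf{at}{\To})$ yields $p^{\uu}$. A second use yields $(Qz)^{\uu}$, its
premiss $\To\uu\in\mathsf r\cap\mathsf c$ being closed by means of (ii). The
essential step was to name the possibly infinite state of all successors at
which $p$ is true.

\subsection{Soundness}

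\begin{proposition}[Soundness]\label{prop:sound}
Every derivable g-sequent is valid.
\end{proposition}
\begin{proof}
We check that if $M,f,g$ refutes the conclusion of a rule, then it refutes a
premiss after a suitable change in the values of the eigenvariables.

For $({\to}{\To})$, the state $\den{\s\cap\lb}_f$ is a substate of
$\den{\s}_f$, so it either fails to support $\phi$ or supports $\psi$. For
$({\To}{\to})$, send $\X$ to a substate of $\den{\s}_f$ that supports $\phi$
but not $\psi$. For $(\mathsf{Den})$, assign to $z$ the value of $\tau$ at
$f(\w)$. The rule $(\mathsf{Repl}_=)$ is sound because identity is a
congruence at $f(\w)$. The rules $(\forall{\To})$ and $({\To}\exi)$ are sound
because $d$ is rigid. Each remaining rule is trivially sound or restates one
direction of a semantic clause, with the eigenvariables naming the witnesses
that the clause provides.
\end{proof}

\subsection{Structural properties}

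Contraction is built in, since sequents consist of sets. Cut is treated in
Corollary~\ref{cor:cut}.

\begin{proposition}\label{prop:weak}
Weakening is height-preserving admissible, and all rules are height-preserving
invertible.
\end{proposition}
\begin{proof}
Permuting the variables of any sort, indices included, turns a derivation into
a derivation of the same height. So the eigenvariables of the last rule can be
chosen away from any expressions that we wish to add, and weakening follows by
induction on height. Invertibility follows because each premiss contains the
conclusion.
\end{proof}

\subsection{Rank and tame formulas}

We now identify the antecedents whose supporting states can be covered by
states that have labels.

\begin{definition}[Rank]
Let $\chi$ be finitely coherent, and fix $M$ and $g$. A finite state $F$ is
\emph{$0$-branching} if $F\models_g\chi$. It is \emph{$(r+1)$-branching} if
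the state
\[K_r(F)=\{w\in W\mid F\cup\{w\}\text{ is $r$-branching}\}\]
does not support $\chi$. We say that $\chi$ has \emph{finite rank} if there is
an $r$ such that $\emptyset$ is not $r$-branching for any $M$ and $g$.
\end{definition}

If $\beta$ is $1$-coherent, it has finite rank, because $K_0(\emptyset)$
supports $\beta$. The formula $\forall\bar x{?}\beta$ also has finite rank.
Indeed, a state supports it iff all its worlds agree on the extension of
$\beta$. Hence each $K_0(\{w\})$ supports it, so $K_1(\emptyset)=\emptyset$,
and $\emptyset$ is not $2$-branching.

For a finite label $\mathsf F$, choose $\vv\notin\mathsf F$ and define
\begin{equation}\label{eq:k}
\mathsf k_0(\mathsf F)=\{\vv\mid\mathsf F\cup\{\vv\}:\chi\},\qquad
\mathsf k_{r+1}(\mathsf F)=-\{\vv\mid\mathsf k_r(\mathsf F\cup\{\vv\}):\chi\}.
\end{equation}
By induction on $r$, the label $\mathsf k_r(\mathsf F)$ denotes
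$K_r(f[\mathsf F])$ under every mapping $f$. The only formula used to build it
is $\chi$.

\begin{lemma}[Covering lemma]\label{lem:cover}
If $\chi$ has finite rank and $t\models_g\chi$, then there are $r\in\N$ and a
finite $F\subseteq t$ such that $t\subseteq K_r(F)$ and $K_r(F)\models_g\chi$.
\end{lemma}
\begin{proof}
All finite subsets of $t$ are $0$-branching, by persistency. Since the rank is
finite, there is a least $r$ such that some finite $F\subseteq t$ is not
$(r+1)$-branching. For this $F$ we have $K_r(F)\models_g\chi$. By the choice
of $r$, all finite subsets of $t$ are $r$-branching. In particular
$F\cup\{w\}$ is $r$-branching for each $w\in t$, so $t\subseteq K_r(F)$.
\end{proof}

Next we define classes $\LL$ and $\RR$ of formulas that may be used on the
left and on the right of a sequent, and classes $\LL^\circ$ and $\RR^\circ$
that may be used with finite labels. An occurrence of a modal subformula is
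\emph{outer} if it is not in the scope of a modality. It is \emph{positive} if
it lies in an even number of antecedents of $\to$, and \emph{negative}
otherwise.

\begin{definition}[Tame formulas]
A formula is in $\LL^\circ$ if its positive outer modal subformulas are in
$\LL$ and its negative ones are in $\RR$. The class $\RR^\circ$ is defined in
the same way with $\LL$ and $\RR$ exchanged. A \emph{guard} is a formula built
by $\land$, $\lori$ and $\exi$ from finitely coherent formulas of finite rank
in $\LL\cap\RR$. The classes $\LL$ and $\RR$ are the least ones satisfying the
following conditions.
\begin{itemize}
\item[(T1)] Both contain $\bot$ and all atomic formulas, and each is closed
under $\land,\lori,\forall,\exi,\Box$.
\item[(T2)] If $\phi\in\LL$ and $\psi\in\RR$, then $\phi\to\psi\in\RR$,
$\;\phi\nto\psi\in\RR$ and $\psi\nto\phi\in\LL$.
\item[(T3)] Let $\psi$ be finitely coherent. If $\phi\in\RR^\circ$ and
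$\psi\in\LL$, then $\phi\to\psi\in\LL$. If $\phi\in\LL^\circ$ and
$\psi\in\RR$, then $\phi\to\psi\in\RR$.
\item[(T4)] If $\phi$ is a guard and $\psi\in\LL$, then $\phi\to\psi\in\LL$.
\end{itemize}
\end{definition}

Guards belong to $\LL\cap\RR$ by (T1). Substitution of rigid terms preserves
finite coherence and finite rank, so by induction it preserves all five
classes. The definition refers to semantic properties, but a large part of
$\LL\cap\RR$ can be recognized syntactically.

\begin{proposition}\label{prop:frag}
\begin{enumerate}
\item Suppose that in each subformula $\phi\to\psi$ of $\theta$, either $\psi$
meets the first condition of Proposition~\ref{prop:coh}, or $\phi$ is built by
$\land,\lori,\exi$ from formulas $\beta$ and $\forall\bar x{?}\beta$ with
$\beta$ meeting both conditions. Then $\theta\in\LL\cap\RR$. In particular,
this holds for all $\exi$-free formulas and all clant formulas.
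\item All $\exi$-free formulas and all formulas of \inqbq\ are in
$\LL^\circ\cap\RR^\circ$, and all rex formulas are in $\LL\cap\RR$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part 1 is by induction on $\theta$. If $\theta$ is $\phi\to\psi$, all its
proper subformulas are in $\LL\cap\RR$, and hence
$\phi\in\LL^\circ\cap\RR^\circ$. Use (T3) in the first case, and (T2) and (T4)
in the second. The other operators are covered by (T1) and (T2). In part 2,
the claim about $\exi$-free formulas follows from part 1, and formulas of
\inqbq\ have no modal subformulas. The claim about rex formulas then follows
by induction from (T1) and (T3).
\end{proof}

A label is \emph{clean} if all formulas used to build it are in $\LL\cap\RR$.
A g-sequent $\Gamma\To\Delta$ is \emph{tame} if its labels are clean, $\Delta$
contains no expression $\w\Nb\X$, and:
\begin{itemize}
\item if $\s:\phi\in\Gamma$, then $\phi\in\LL$, or $\s$ is finite and
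$\phi\in\LL^\circ$;
\item if $\s:\phi\in\Delta$, then $\phi\in\RR$, or $\s$ is finite and
$\phi\in\RR^\circ$.
\end{itemize}

\subsection{Completeness}

We extend an underivable g-sequent to a saturated one and read off a model.
Support in that model is the standard relation, in which implication ranges
over all substates, whether or not they have labels.

\paragraph{Saturation.}
An \emph{instance} of a rule is given by fixing everything displayed in
Figure~\ref{fig:rules} except the eigenvariables. It \emph{applies} to a
g-sequent if the g-sequent contains the expressions displayed in its
conclusion. It is \emph{fulfilled} if, for some variables in place of the
eigenvariables, the g-sequent contains the expressions displayed in one of its
premisses. A g-sequent is \emph{saturated} if it is underivable and every
instance that applies to it is fulfilled.

\begin{lemma}[Saturation lemma]\label{lem:sat}
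Every underivable g-sequent is contained in a saturated one, in a language
with countably many new variables of each sort.
\end{lemma}
\begin{proof}
Adding variables preserves underivability, since the finitely many new
variables in a derivation can be renamed. List all instances so that each
occurs infinitely often. We build an increasing sequence of underivable
g-sequents, adding finitely many expressions at each stage.

If the next instance does not apply, do nothing. If it applies, choose as
eigenvariables new variables that occur neither in the instance nor in the
current g-sequent. Each premiss determines an extension of the g-sequent. If
all these extensions were derivable, weakening would give derivations over a
common finite context, and the rule would derive the current g-sequent. So
some extension is underivable, and we pass to it. The union of the sequence is
underivable because sequents are finite, and it fulfills every instance that
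applies to it.
\end{proof}

\paragraph{Canonical model construction.}
Let $\Gamma\To\Delta$ be saturated. By $(\mathsf{Ref}_\approx)$ and
$(\mathsf{Repl}_\approx)$, the condition $(\w\approx\vv)\in\Gamma$ defines an
equivalence relation on indices, and membership of an atomic expression in
$\Gamma$ depends only on the classes $[\w]$ of its indices. Write
$\tau\sim_{\w}\tau'$ if $(\tau=\tau')^{\w}\in\Gamma$. By $(\mathsf{Ref}_=)$
and $(\mathsf{Repl}_=)$, this is an equivalence relation compatible with all
function symbols, and replacing terms by equivalent ones preserves membership
of $\alpha^{\w}$ in $\Gamma$. Define:
\begin{itemize}
\item $W$ is the set of classes $[\w]$, and $D$ is the set of rigid terms;
\item $g(x)=x$, $\;f(\w)=[\w]$, and $f(\X)=\{[\w]\mid(\w\in\X)\in\Gamma\}$;
\item $[\w]R[\vv]$ iff $(\vv\in\R[\w])\in\Gamma$, and
$N([\w])=\{f(\X)\mid\w\Nb\X\in\Gamma\}$;
\item a predicate $P$, possibly identity, holds of $\bar d$ at $[\w]$ iff
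$P(\bar d)^{\w}\in\Gamma$;
\item a rigid symbol $h$ sends $\bar d$ to the term $h(\bar d)$;
\item at $[\w]$, a non-rigid symbol $h$ sends $\bar d$ to a chosen variable
$z$ with $h(\bar d)\sim_{\w}z$, which exists by $(\mathsf{Den})$.
\end{itemize}
By induction, every term is $\sim_{\w}$-equivalent to its value at $[\w]$, and
every rigid term denotes itself. It follows that identity is a congruence at
each world, so we have defined a model. It also follows that $\alpha^{\w}$ is
satisfied iff it is in $\Gamma$. By $(\mathsf{id})$, no atomic expression is
in both $\Gamma$ and $\Delta$. Hence all atomic expressions in $\Gamma$ are
satisfied, and those in $\Delta$ are not, except possibly those of the form
$\w\Nb\X$. Note also that every finite state is denoted by a finite label. We
now drop the subscripts $f$ and $g$.

\begin{lemma}[Support lemma]\label{lem:supp}
For every clean label $\s$:
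\begin{itemize}
\item[(a)] $\w\in\s$ is satisfied if it is in $\Gamma$, and not satisfied if
it is in $\Delta$;
\item[(b)] if $\s:\theta\in\Gamma$ and $\theta\in\LL$, then
$\den{\s}\models\theta$;
\item[(c)] if $\s:\theta\in\Delta$ and $\theta\in\RR$, then
$\den{\s}\not\models\theta$;
\item[(d)] if $\s:\theta\in\Gamma$ and $\theta\in\LL^\circ$, then every finite
subset of $\den{\s}$ supports $\theta$;
\item[(e)] if $\s:\theta\in\Delta$, $\theta\in\RR^\circ$ and $\den{\s}$ is
finite, then $\den{\s}\not\models\theta$.
\end{itemize}
\end{lemma}
\begin{proof}
The \emph{weight} of an expression is a pair. Its first component is the
multiset that records the number of logical operators in each formula written
after a colon, inside or outside a label. Its second component is the number
of occurrences of $\cap$, $-$ and $\{\cdot\mid\cdot\}$. We order weights
lexicographically, using the well-founded order on finite multisets in which
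one descends by replacing an element with finitely many smaller ones. In every
rule for a compound expression, the compound expressions added in the
premisses have smaller weight. For $({\to}{\To})$ this is ensured by the side
condition. We argue by induction on weight, proving (b) and (c) before (d) and
(e) for each expression.

\smallskip\noindent\emph{Claim (a).} The atomic cases were settled above. The
others follow from the induction hypothesis and saturation under the rules for
$\mathsf{fin}$, $\cap$, $-$ and $\mathsf{com}$. In the last case both (b) and
(c) are available, because the label is clean.

\smallskip\noindent\emph{Claims (b) and (c).} If $\s:\alpha\in\Gamma$ and
$[\w]\in\den{\s}$, then $\w\in\s$ is not in $\Delta$ by (a), so
$\alpha^{\w}\in\Gamma$. If $\s:\alpha\in\Delta$, then for some $\w$ we have
$(\w\in\s)\in\Gamma$ and $\alpha^{\w}\in\Delta$. This settles atomic formulas,
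and $\bot$ is similar. The same argument, with $\R[\w]:\phi$ in place of
$\alpha^{\w}$, settles $\Box\phi$. The cases of $\land,\lori,\forall,\exi$
follow directly from saturation, since the individuals are the rigid terms.

Suppose $\s:\phi\nto\psi\in\Gamma$, with $\phi\in\RR$ and $\psi\in\LL$. Let
$[\w]\in\den{\s}$, and let $t\in N([\w])$ support $\phi$. Then $t=f(\X)$ for
some $\X$ with $\w\Nb\X\in\Gamma$. By (a) and (c), neither $\w\in\s$ nor
$\X:\phi$ is in $\Delta$. So $\X:\psi\in\Gamma$, and $t\models\psi$ by (b). If
instead $\s:\phi\nto\psi\in\Delta$, with $\phi\in\LL$ and $\psi\in\RR$, then
saturation and (a)--(c) give a world of $\den{\s}$ with a neighborhood that
supports $\phi$ but not $\psi$.

Suppose $\s:\phi\to\psi\in\Delta$ and $\phi\to\psi\in\RR$. For some $\X$ we
have $\s\cap\X:\phi\in\Gamma$ and $\s\cap\X:\psi\in\Delta$. By (c), the state
$t=\den{\s\cap\X}$ does not support $\psi$. If (T2) applies, then
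$t\models\phi$ by (b). If (T3) applies, then by coherence some finite subset
of $t$ does not support $\psi$, and it supports $\phi$ by (d). In both cases
$\den{\s}\not\models\phi\to\psi$.

Suppose $\s:\phi\to\psi\in\Gamma$ and $\phi\to\psi\in\LL$. Let
$t\subseteq\den{\s}$ support $\phi$. We show $t\models\psi$.
\begin{itemize}
\item If (T3) applies, then by the coherence of $\psi$ we may assume that $t$
is finite. Let $\lb$ be a finite label denoting it. By (e),
$\s\cap\lb:\phi\notin\Delta$. Hence $\s\cap\lb:\psi\in\Gamma$, and
$t\models\psi$ by (b).
\item If (T4) applies, there is a clean label $\lb$, built from subexpressions
of $\phi$, with $t\subseteq\den{\lb}$ and $\den{\lb}\models\phi$. This is
shown by induction on the guard $\phi$. For a formula of finite rank, use
Lemma~\ref{lem:cover} and \eqref{eq:k}. For a conjunction, intersect the two
labels. For $\lori$ and $\exi$, use the label for a disjunct or an instance
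that $t$ supports.

Now $\den{\s\cap\lb}\models\phi$ by persistency, and $\phi\in\RR$. By (c),
$\s\cap\lb:\phi\notin\Delta$, so $\s\cap\lb:\psi\in\Gamma$. By (b),
$\den{\s\cap\lb}$ supports $\psi$, and so does its substate $t$.
\end{itemize}

\noindent\emph{Claims (d) and (e).} If $\theta$ is atomic, $\bot$ or modal,
then $\theta\in\LL^\circ$ implies $\theta\in\LL$, and likewise for $\RR$. The
claims then follow from (b), (c) and persistency. The cases of
$\land,\lori,\forall,\exi$ follow from saturation and the induction hypothesis
for (d) and (e). It remains to consider $\theta=\phi\to\psi$.

In (d) we have $\phi\in\RR^\circ$ and $\psi\in\LL^\circ$. It suffices to show
that every finite $t\subseteq\den{\s}$ that supports $\phi$ supports $\psi$.
Let $\lb$ be a finite label for $t$. By (e), $\s\cap\lb:\phi\notin\Delta$. So
$\s\cap\lb:\psi\in\Gamma$, and $t\models\psi$ by (d).

In (e) we have $\phi\in\LL^\circ$ and $\psi\in\RR^\circ$. Take $\X$ with
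$\s\cap\X:\phi\in\Gamma$ and $\s\cap\X:\psi\in\Delta$. The state
$\den{\s\cap\X}$ is finite, so it supports $\phi$ by (d) and does not support
$\psi$ by (e).
\end{proof}

\begin{proposition}[Completeness for sequents]\label{prop:comp}
Every underivable tame g-sequent is refuted in a model with countably many
worlds. Hence a tame g-sequent is derivable iff it is valid.
\end{proposition}
\begin{proof}
Extend it by Lemma~\ref{lem:sat} and form the canonical model. By
Lemma~\ref{lem:supp} and the remarks on atomic expressions, this model refutes
the original g-sequent. The converse is Proposition~\ref{prop:sound}.
\end{proof}

Combining this with Proposition~\ref{prop:conn} gives our first main result.

\begin{theorem}[Strong completeness]\label{thm:main}
\begin{enumerate}
\item If $\Phi\subseteq\LL$ and $\psi\in\RR$, then
\[\Phi\models\psi\quad\text{iff}\quad\vdash\X:\Phi\To\X:\psi .\]
\item If $\Phi\subseteq\LL^\circ$, the formula $\psi\in\RR^\circ$ is
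$n$-coherent, and $\s$ is a finite label with $n$ distinct indices, then
\[\Phi\models\psi\quad\text{iff}\quad\vdash\s:\Phi\To\s:\psi .\]
\end{enumerate}
In both cases, if $\Phi\models\psi$ then $\Phi_0\models\psi$ for some finite
$\Phi_0\subseteq\Phi$.
\end{theorem}

By Proposition~\ref{prop:frag}, part 1 covers the clant fragment, part 2
covers \inqbq\ entailments with arbitrary premisses and a rex conclusion, and
both cover the whole $\exi$-free language. Every sequent of the calculus of
\cite{CC} is tame, once its relational atoms are written as $\vv\in\R[\w]$. So
\IMC\ agrees with that calculus on all of its sequents.

\begin{corollary}[Cut]\label{cor:cut}
Let $E$ be any expression. If $\Gamma\To\Delta,E$ and $E,\Pi\To\Lambda$ are
derivable and $\Gamma,\Pi\To\Delta,\Lambda$ is tame, then the latter is
derivable.
\end{corollary}
\begin{proof}
It is valid by soundness, so Proposition~\ref{prop:comp} applies.
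\end{proof}

\subsection{Adding frame conditions}

Negri's treatment of geometric conditions \cite{Ne}, applied to propositional
inquisitive modal logic in \cite{Mu26}, carries over. Consider conditions
\[\forall\bar\w\,\bar\X\,\Big(A_1\land\dots\land A_k\to
\bigvee_{j\le m}\exists\bar\vv\,\bar\Y\,B_j\Big),\]
read classically, where the $A_i$ are atomic expressions not of the form
$\alpha^{\w}$ and the $B_j$ are conjunctions of such expressions. We require
each variable in $\bar\X$ to occur in exactly one $A_i$ of the form $\w\Nb\X$.
Reflexivity, symmetry, transitivity and seriality of $R$ can be expressed in
this way, and so can $R[w]=\bigcup N(w)$. The corresponding rule has
conclusion $A_1,\dots,A_k\To$ and premisses $B_j\To$, with eigenvariables
$\bar\vv,\bar\Y$.

\begin{proposition}
For any set of such conditions, Theorem~\ref{thm:main} holds for entailment
over the models satisfying them and for \IMC\ extended with their rules.
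\end{proposition}
\begin{proof}
The new rules are sound on these models, and the proofs of weakening,
saturation and the support lemma are unchanged. It remains to check the
conditions in the canonical model. Suppose that some worlds and states satisfy
$A_1,\dots,A_k$. Name the worlds by indices. Each of the states is required to
lie in one set $N([\w])$; name it by a variable $\X$ with $\w\Nb\X\in\Gamma$.
With these names all $A_i$ are in $\Gamma$. By saturation, so are the
conjuncts of an instance of some $B_j$, and they are therefore satisfied.
\end{proof}

\section{The limit of axiomatizability}\label{sec:limit}

We return to the class of all models and show that finite rank is necessary in
(T4). First we characterize it in terms of alternatives.

\subsection{Counting alternatives}

\begin{lemma}\label{lem:alt}
A finitely coherent $\chi\in\LL\cap\RR$ has finite rank iff it has at most
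countably many alternatives in every model with countably many worlds, under
every assignment.
\end{lemma}
\begin{proof}
If the rank is finite, then by Lemma~\ref{lem:cover} every alternative is one
of the countably many states $K_r(F)$.

Suppose the rank is not finite, and let $\chi$ be $n$-coherent. Take an index
$\w_\sigma$ for each non-empty finite sequence $\sigma$ over $\{1,\dots,n\}$.
Consider the tame g-sequent that has, for every finite sequence $\sigma$,
\[\{\w_\rho\mid\rho\text{ a non-empty initial segment of }\sigma\}:\chi
\ \text{ on the left},\qquad
\{\w_{\sigma1},\dots,\w_{\sigma n}\}:\chi\ \text{ on the right}.\]
If $F$ is $(r+1)$-branching, then by coherence there are worlds
$w_1,\dots,w_n$, not necessarily distinct, such that $\{w_1,\dots,w_n\}$ does
not support $\chi$ and each $F\cup\{w_i\}$ is $r$-branching. For every $r$
there is a model in which $\emptyset$ is $r$-branching. Iterating the previous
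step in such a model refutes the part of the g-sequent that involves only
sequences of length at most $r$. By soundness the g-sequent is underivable, so
it is refuted by some $M,f,g$ with countably many worlds.

Let $t_0,t_1,\dots$ be any alternatives for $\chi$ in this model. No $t_i$
contains all of $f(\w_{\sigma1}),\dots,f(\w_{\sigma n})$, for any $\sigma$. So
we can choose an infinite branch whose world at level $i+1$ lies outside
$t_i$. The worlds on this branch form a state that supports $\chi$, by
coherence. An alternative including it differs from every $t_i$. Thus there
are uncountably many alternatives.
\end{proof}

\begin{lemma}[Splitting lemma]\label{lem:split}
Suppose a finitely coherent $\chi$ has uncountably many alternatives in a
model with countably many worlds. Then there are finite states $F_\sigma$
supporting $\chi$, indexed by finite binary strings, such that
$F_\sigma\subseteq F_{\sigma0}\cap F_{\sigma1}$ and
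$F_{\sigma0}\cup F_{\sigma1}$ does not support $\chi$.
\end{lemma}
\begin{proof}
This is the Cantor--Bendixson argument. Call a finite state \emph{large} if
uncountably many alternatives include it. Start with the large state
$\emptyset$. Only countably many alternatives have a finite subset that is not
large. So a large $F_\sigma$ is included in two distinct alternatives
$t_0,t_1$ all of whose finite subsets are large. By maximality $t_0\cup t_1$
does not support $\chi$, and by coherence neither does some finite
$H\subseteq t_0\cup t_1$. Put $F_{\sigma i}=F_\sigma\cup(H\cap t_i)$.
\end{proof}

\subsection{Upper bounds in models of arithmetic}

The tree in Lemma~\ref{lem:split} will allow us to say that every chain in a
given tree has an upper bound. We need to know that this suffices to
characterize $\N$. We use the theory $\mathrm I\Sigma_1$, which is finitely
axiomatizable and supports the usual coding of finite sets and sequences,
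including power sets, separation by primitive recursive conditions, and maxima
and minima \cite[Chapter I]{HP}. A set, sequence or function is
\emph{internal} to a model of $\mathrm I\Sigma_1$ if it is coded by an element
of the model.

The next lemma is a version of the central theorem of Malliaris and Shelah on
cofinality spectrum problems \cite{MS}; see also Ulrich \cite{Ul}. Their
settings differ from ours, so we include a proof. It is an adaptation of their
argument.

\begin{lemma}\label{lem:tree}
Let $\A\models\mathrm I\Sigma_1$. Suppose that for every internal set $T$ of
sequences, every non-empty subset of $T$ that is a chain under extension,
whether internal or not, has an upper bound in $T$. Then $\A\cong\N$.
\end{lemma}
\begin{proof}
Suppose $\A$ is nonstandard. A \emph{gap} consists of a strictly increasing
sequence $(a_i)_{i<\kappa}$ lying below a strictly decreasing sequence
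$(b_\xi)_{\xi<\lambda}$, with $\kappa,\lambda$ infinite regular cardinals,
such that no $c$ satisfies $a_i\le c\le b_\xi$ for all $i,\xi$. The cut of
standard numbers yields a gap. Fix a gap with $\max(\kappa,\lambda)$ least.
Reflecting it by $x\mapsto b_0-x$ if necessary, assume $\kappa\le\lambda$.
Minimality gives:
\begin{itemize}
\item[$(*)$] If $U,V$ are non-empty subsets of $\A$ of size less than
$\lambda$ and $U\le V$ elementwise, then $U\le c\le V$ for some $c$.
\end{itemize}
Otherwise $U$ would have no greatest element and $V$ no least element, and
cofinal and coinitial sequences in them would form a smaller gap.

\smallskip\noindent\emph{Step 1: $\kappa<\lambda$.} Suppose $\kappa=\lambda$.
Let $T$ be the internal set of strictly decreasing sequences of non-empty
subintervals of $[0,b_0]$. We build a chain $(\sigma_\xi)_{\xi<\lambda}$ in
$T$ such that $\sigma_\xi$ ends with $[a_\xi,b_\xi]$, beginning with a
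one-term sequence. At stage $\eta>0$, take an upper bound of the earlier
sequences. Keep its longest initial segment whose entries all properly include
$[a_\eta,b_\eta]$; this still extends the earlier sequences. Then append
$[a_\eta,b_\eta]$. The last entry of an upper bound of the entire chain is a
non-empty interval inside every $[a_\xi,b_\xi]$, which is impossible.

\smallskip\noindent\emph{Step 2.} Let $\mu\le\lambda$ be an infinite cardinal,
and let $(Z_\xi)_{\xi<\mu}$ be internal sets such that
$\bigcap_{\xi\le\eta}Z_\xi\neq\emptyset$ for each $\eta<\mu$. We claim that
there are an internal sequence $\sigma$ and positions $l_\xi,n_\xi$ in it such
that
\begin{equation}\label{eq:thread}
l_\xi\le n_\eta\quad\text{and}\quad\sigma\text{ maps }[l_\xi,n_\xi]
\text{ into }Z_\xi\qquad(\xi,\eta<\mu).
\end{equation}
Choose $z_\eta\in\bigcap_{\xi\le\eta}Z_\xi$. We build a chain of internal
sequences $\sigma_\eta:[0,l_\eta]\to Z_0$, with $l_\eta\le b_0-b_\eta$, such
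that $\sigma_\eta$ maps $[l_\xi,l_\eta]$ into $Z_\xi$ whenever $\xi\le\eta$.
Let $\sigma_0=\langle z_0\rangle$.

At stage $\eta$ with $0<\eta<\mu$, take an upper bound $\sigma$ of the earlier
sequences among the sequences over $Z_0$ of length at most $b_0-b_\eta$. For
$\xi<\eta$, let $n_\xi$ be the greatest position such that $\sigma$ maps
$[l_\xi,n_\xi]$ into $Z_\xi$. Then $l_\zeta\le n_\xi$ for all
$\zeta,\xi<\eta$. By $(*)$ there is a $c$ between all these $l_\zeta$ and all
these $n_\xi$. Let $\sigma_\eta$ be the restriction of $\sigma$ to $[0,c]$,
followed by $z_\eta$. The requirements are preserved.

Finally, take an upper bound $\sigma$ of the whole chain among the sequences
over $Z_0$ of length at most $b_0+1$, and define all $n_\xi$ from it as above.
This gives \eqref{eq:thread}.

\smallskip\noindent\emph{Step 3.} Any family of $\mu<\lambda$ internal sets
with the finite intersection property has a common element. We argue by
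induction on the infinite cardinal $\mu$. The induction hypothesis allows us
to apply Step 2. By $(*)$, some $c$ lies in all intervals $[l_\xi,n_\xi]$, and
$\sigma(c)$ is a common element. It follows that Step 2 applies to any family
of $\lambda$ internal sets with the finite intersection property.

\smallskip\noindent\emph{Step 4.} By Step 1, $\kappa^+\le\lambda$. For each
$\eta<\kappa^+$, fix an injection $j_\eta:\eta\to\kappa$. By Step 3 there is
an internal function $h_\eta:[0,b_0]\to[0,b_0]$ with
$h_\eta(b_\xi)=a_{j_\eta(\xi)}$ for all $\xi<\eta$. Put
$p_\eta=(b_\eta,h_\eta)$.

Let $V$ be the internal set of all pairs $(y,h)$ with $y\le b_0$ and
$h:[0,b_0]\to[0,b_0]$ internal. For internal $Y\subseteq V$, define
\[\|Y\|=\max\{h'(y)\mid(y,h),(y',h')\in Y,\ y>y'\},\]
with $\max\emptyset=0$. For $\eta<\lambda$, let $Z_\eta$ be the internal set
of those $Y\subseteq V$ such that $\|Y\|\le b_\eta$ and, in case
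$\eta<\kappa^+$, also $p_\eta\in Y$. If $Y$ consists of finitely many of the
$p_\eta$, then $\|Y\|$ is $0$ or one of the $a_i$. So the $Z_\eta$ have the
finite intersection property, and we obtain $\sigma,l_\eta,n_\eta$ as in
\eqref{eq:thread}.

For $\eta<\kappa^+$, choose $m_\eta\in[l_\eta,n_\eta]$ minimizing
$\|\sigma(m_\eta)\|$. This interval meets every $[l_\zeta,n_\zeta]$, so the
minimum is at most $b_\zeta$ for every $\zeta<\lambda$. Since we have a gap,
it is less than $a_{i(\eta)}$ for some $i(\eta)<\kappa$. Call $\eta$
\emph{late} if $m_\eta\ge l_\zeta$ for all $\zeta$. Otherwise call it
\emph{early}; in that case $m_\eta\le n_\zeta$ for all $\zeta$.

There is a set $S\subseteq\kappa^+$ of size $\kappa^+$ on which $i(\eta)$ has
a constant value $i$ and whose members are all late or all early. Take
$\eta\in S$ with $\kappa$ predecessors in $S$. Since $j_\eta$ is injective,
one of these predecessors $\xi$ has $j_\eta(\xi)\ge i$. Let $m$ be the smaller
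of $m_\xi,m_\eta$ in the late case and the larger in the early case. Then $m$
lies in both $[l_\xi,n_\xi]$ and $[l_\eta,n_\eta]$, so $\sigma(m)$ contains
$p_\xi$ and $p_\eta$. Therefore
\[a_i\le a_{j_\eta(\xi)}=h_\eta(b_\xi)\le\|\sigma(m)\|<a_i,\]
a contradiction.
\end{proof}

\subsection{The dichotomy}

Given $\chi$, let $P$ be a unary predicate not occurring in it, and put
$\chi^*=(\chi\to\exi zPz)$. A \emph{$\chi$-problem} is a pair $(\Phi,\psi)$
with $\Phi\subseteq\LL\cup\{\chi^*\}$ and $\psi\in\RR$. We call any pair
$(\Phi,\psi)$ \emph{valid} if $\Phi\models\psi$, and \emph{finite} if $\Phi$
is finite.

\begin{theorem}[Dichotomy]\label{thm:dich}
Let $\chi\in\LL\cap\RR$ be finitely coherent and identity-free. The following
are equivalent.
\begin{enumerate}
\item $\chi$ has finite rank.
\item $\chi$ has at most countably many alternatives in every model with
countably many worlds, under every assignment.
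\item \IMC\ derives $\X:\Phi\To\X:\psi$ for every valid $\chi$-problem
$(\Phi,\psi)$.
\item For every valid $\chi$-problem $(\Phi,\psi)$, some finite subset of
$\Phi$ entails $\psi$.
\item Some arithmetical set of valid finite pairs contains all valid finite
$\chi$-problems.
\end{enumerate}
\end{theorem}
\begin{proof}
Conditions 1 and 2 are equivalent by Lemma~\ref{lem:alt}. If 1 holds, then
$\chi^*\in\LL$ by (T4), and 3 follows from Theorem~\ref{thm:main}. Condition 3
implies 4 and 5, because \IMC\ is sound and its derivations are finite and can
be enumerated effectively. We assume that 2 fails and refute 4 and 5.

Choose a unary predicate $B$ and predicates
$\mathit{Eq},\mathit{Add},\mathit{Mul}$, none occurring in $\chi^*$. We write
arithmetical formulas relationally with the last three, using only
$\bot,\land,\to,\forall$, and with $\mathit{Eq}$ in the role of equality. Let
$\iota$ be a sentence that axiomatizes $\mathrm I\Sigma_1$ in this form and
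says that $\mathit{Eq}$ is a congruence for $\mathit{Add}$ and $\mathit{Mul}$.
Let $x\sqsubseteq y$ be an arithmetical formula saying that either $x$ equals
$y$, or $x=\langle T,\sigma\rangle$ and $y=\langle T,\sigma'\rangle$, where
$T$ codes a set of sequences, $\sigma,\sigma'\in T$, and $\sigma'$ extends
$\sigma$. In $\N$ this defines a partial order in which all chains are finite
and the predecessors of each element form a chain.

Take $x$ not free in $\chi$. Let $\Phi_\chi$ consist of $\chi^*$, $\iota$, the
formulas $\forall\bar x{?}S\bar x$ for the three arithmetical predicates $S$,
and
\[\forall x\forall y\,(x\sqsubseteq y\land Bx\to By),\qquad
\forall x\,(Bx\to\chi).\]
Let
\[\upsilon=\exi z\,\forall y\,\exi x\,\big(\neg(x\sqsubseteq y)\land(Bx\to Pz)\big).\]
All members of $\Phi_\chi$ other than $\chi^*$ are in $\LL$, and
$\upsilon\in\RR$. As in \cite{CK}, we impose a non-persistent condition by
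placing its complement, here $\upsilon$, in the conclusion.

\smallskip\noindent\emph{Claim 1. If $s$ supports $\Phi_\chi$ but not
$\upsilon$, then the arithmetical predicates have the same extensions at all
worlds of $s$, and modulo $\mathit{Eq}$ they define a copy of $\N$.}

The state $s$ is non-empty, and the formulas $\forall\bar x{?}S\bar x$ make
the extensions constant on it. By $\iota$, the quotient $\A$ is a model of
$\mathrm I\Sigma_1$. For $d\in D$, let $s_d$ be the set of worlds in $s$ at
which $B$ holds of $d$. Each $s_d$ supports $\chi$, and $d\sqsubseteq d'$
implies $s_d\subseteq s_{d'}$.

Let $C\subseteq D$ be a set of representatives of a non-empty
$\sqsubseteq$-chain in $\A$. By coherence, $t=\bigcup_{d\in C}s_d$ supports
$\chi$. By $\chi^*$, there is an individual $e$ of which $P$ holds throughout
$t$. Thus $s$ supports $Bd\to Pe$ for all $d\in C$. Since $s$ does not support
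$\upsilon$, there is a $d'$ such that $d\sqsubseteq d'$ whenever $s$ supports
$Bd\to Pe$. So the chain has an upper bound. Applying this to chains of pairs
$\langle T,\sigma\rangle$ with a fixed $T$, we see that $\A$ satisfies the
hypothesis of Lemma~\ref{lem:tree}. Hence $\A\cong\N$.

\smallskip\noindent\emph{Claim 2. Some state supports $\Phi_\chi$ but not
$\upsilon$.}

Take a model and an assignment witnessing the failure of 2, and states
$F_\sigma$ as in Lemma~\ref{lem:split}. For $m\in\N$ with predecessors
$m_0\sqsubset\dots\sqsubset m_k=m$, let $G_m$ be the state indexed by the
string $0^{m_0}1\cdots0^{m_k}1$. Each $G_m$ supports $\chi$, and
$m\sqsubseteq m'$ implies $G_m\subseteq G_{m'}$. If $m,m'$ are incomparable,
then so are their strings, and $G_m\cup G_{m'}$ does not support $\chi$. Put
$s=\bigcup_mG_m$, which is countable and non-empty.

Replace the domain $D$ by $D'=D\times\mathbb R$. Interpret identity as true
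equality and the other predicates through the first projection. Let a function
symbol return $(d,0)$, where $d$ is its old value on the projected arguments,
and lift the assignment in the same way. By induction on formulas, this does
not change which states support an identity-free formula such as $\chi$.

Choose a surjection $\nu:D'\to\N$ and a surjection $e\mapsto t_e$ from $D'$
onto the set of substates of $s$ that support $\chi$. Reinterpret the
arithmetical predicates at every world by pulling back the structure of $\N$
along $\nu$. Let $B$ hold of $d$ exactly at the worlds in $G_{\nu(d)}$, and
let $P$ hold of $e$ exactly at the worlds in $t_e$. Then $s$ supports
$\Phi_\chi$. For each $e$, the numbers $m$ with $G_m\subseteq t_e$ form a
chain, by persistency. This chain is finite, so it has an upper bound. Hence
$s$ does not support $\upsilon$.

\smallskip
By the two claims, for every arithmetical sentence $\theta$ we have
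\[\Phi_\chi\models\upsilon\lori\theta\quad\text{iff}\quad\N\models\theta .\]
If 5 held, true arithmetic would be arithmetical, contrary to Tarski's
theorem. Finally, let $u$ be a variable not free in $\chi$, and let
$\theta_k(u)$ say that $u$ is greater than $k$. By Claim 1,
$\Phi_\chi\cup\{\theta_k(u)\mid k\in\N\}$ entails $\upsilon$. By Claim 2, with
a sufficiently large value for $u$, no finite subset does. So 4 fails.
\end{proof}

For an example, take $W=\N\times\{0,1\}$ and $D=\N$. At the world $(i,j)$, let
the predicates $Q$ and $Q'$ have extensions $\{i\}$ and $\{j\}$. The
alternatives for $\forall x{?}Qx\to\forall x{?}Q'x$ are the graphs of the
functions $\N\to\{0,1\}$. So this dependence formula falls on the negative
side of the dichotomy, although $\forall x{?}Qx$ falls on the positive side.

If $\chi$ is on the negative side, then $\chi^*$ is not equivalent to any
formula of $\LL$, since otherwise condition 4 would hold. In particular, it is
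not equivalent to any formula of \weak\ or of the clant or rex fragments. It
does belong to $\RR$, by (T2). Theorem~\ref{thm:main} therefore covers
conclusions that none of those languages can express.

\section{Future work}\label{sec:future}

Theorem~\ref{thm:dich} classifies only antecedents that are finitely coherent
and identity-free. Identity was excluded in order to enlarge the domain in
Claim 2, whereas coherence was used throughout. We do not know what the
classification looks like without these assumptions.

Our proof of cut admissibility is semantic and applies to tame conclusions. It
remains open whether cut is admissible for all sequents of \IMC. A syntactic
proof would have to deal with the substitution of labels for state variables,
which need not preserve the side condition on $({\to}{\To})$.

Finally, Craig interpolation fails for \inqbq\ \cite{CK}. We have not
addressed the question, raised in \cite{CC} for \weak, of whether a calculus
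of this kind yields interpolation results for axiomatizable fragments.

\end{document}
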